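\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\operatorname{vol}}

\title{A Note on Stabbing Convex Bodies with Grids of Flats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many $k$-flats are needed to meet every convex subset of $[0,1]^d$
of volume at least $\eps$? Har-Peled and Jones gave an explicit set of
$O_d(1/\eps^{1-k/d})$ flats for $k\geq 1$, which is optimal, and of
$O_d(\frac1\eps\log^{d-1}\frac1\eps)$ points for $k=0$. Their
construction recurses on the dimension, and its analysis rests on the
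Brunn--Minkowski inequality. We give a one-page proof of the same
theorem. The net is a union of grids given by a single formula. Its
correctness follows from Fubini's theorem and from averaging $d-k$
points of the body, and its size is bounded by a geometric series. The
dependence on the dimension improves as well.
\end{abstract}

\section{Introduction}

\noindent\textbf{Notations.}
Logarithms are in base two, and $[d]=\{1,\ldots,d\}$. A subscript $d$,
as in $O_d$, allows the hidden constant to depend on $d$. The stabbing
flats have dimension $k\in\{0,\ldots,d-1\}$, and
\[
   m=d-k
\]
always denotes their codimension.

\paragraph*{Weak $\eps$-nets.}
A weak $\eps$-net for a probability measure on $\R^d$ is a set of
points meeting all convex sets of measure at least $\eps$. The notion
goes back to Haussler and Welzl \cite{HW}, and Alon et al.\ \cite{ABFK}
proved that a size depending only on $\eps$ and $d$ suffices. For
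arbitrary measures this size can be far from linear in $1/\eps$: Bhore,
Browne and Zheng \cite{BBZ} recently showed a lower bound of
$\Omega(\eps^{-3/2})$ in three dimensions.

\paragraph*{$(k,\eps)$-nets for volume.}
Har-Peled and Jones \cite{HJ} took the measure to be volume in
$[0,1]^d$, and allowed the net to consist of $k$-flats. Their main
theorem \cite[Theorem 4.4]{HJ} is a deterministic and explicit
construction of such a net, of size
\begin{equation}\label{eq:old}
   \frac{2^{O(m)}\,d^{\,6(m-1)+1}}{\eps^{1-k/d}}
   \quad\text{for } k\geq1,
   \qquad\text{and}\qquad
   \frac{(\log d)^{O(d^2)}}{\eps}\log^{d-1}\frac1\eps
   \quad\text{for } k=0.
\end{equation}
(The second bound is to be read with $\eps$ bounded away from $1$.)
They place a recursively built net on each of many dyadic hyperplanes.
To prove that a body is stabbed, they track where the volume of its
slices doubles, and control these positions using the Brunn--Minkowski
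inequality. The size comes from two recurrences, one for $k\geq 1$ and
one for $k=0$. We know of no simpler proof in the literature.

\paragraph*{Unions of grids.}
For $k=0$ the question is a finite form of Danzer's problem, see the
survey \cite{A}. Grids with several aspect ratios have been combined
before, in the following settings.
\begin{enumerate}
\item[(I)] \textsf{Convex bodies.} Bambah and Woods \cite{BW} built a
   union of grids that meets every convex body of volume one, and has
   $O_d(T^d\log^{d-1}T)$ points within distance $T$ of the origin. After
   rescaling, this already gives the case $k=0$ of \eqref{eq:old}, up
   to the dependence on $d$. The $\eps$-net theorem gives fewer points,
   but not explicitly \cite{SW}.
\item[(II)] \textsf{Axis-parallel boxes.} Krieg \cite{K} determined the
   volume of the largest box avoiding a sparse grid, which is a union of
   dyadic grids of equal size and all aspect ratios.
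\item[(III)] \textsf{Thickened segments.} Tsokanos \cite{T} constructed
   dense forests from stretched grids, their coordinate permutations,
   and a convergent sum of densities.
\end{enumerate}

\subsection{Our results \& paper organization}

We reprove \eqref{eq:old}, for all $k$ at once, with the exponent
$6(m-1)+1$ lowered to $2(m-1)+1$, and with $(\log d)^{O(d^2)}$ lowered to
$2^{O(d\log d)}$ (Theorem~\ref{thm:main}). The whole proof consists of
Lemmas~\ref{lem:widths}, \ref{lem:size} and~\ref{lem:correct}. It uses
no recursive construction, no Brunn--Minkowski inequality, and no
ellipsoids.

Lemma~\ref{lem:widths} says that, as far as axis-parallel grids are
concerned, a convex body behaves like an axis-parallel box of at least
the same volume. We then stab this box across its $m$ longest sides,
using one grid for each choice of the ratios between them
(Section~\ref{sec:construct}). Section~\ref{sec:lower} recalls why the
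resulting size is optimal for $k\geq1$, and is not needed for the
theorem.

The ingredients have precedents. Inscribing a large parallelotope in a
convex body by means of successive longest chords is classical, see
Macbeath \cite{M}. Fixing one coordinate at a time in a triangular
system is the rounding used in Babai's nearest-plane algorithm \cite{B}.
The use of a union of grids follows \cite{BW}, and axis-parallel flats
at dyadic scales appear in \cite{HJ}. We claim no novelty for these
devices. The contribution is the observation that together they give
the theorem for flats directly, with no logarithmic loss.

\section{Preliminaries}

\subsection{Nets and grids of flats}

\begin{definition}
Let $\eps\in(0,1)$. A \emph{$(k,\eps)$-net for volume measure} is a
family of $k$-flats (affine subspaces of dimension $k$) in $\R^d$, such
that each convex set $\Xi$ with $\vol(\Xi\cap[0,1]^d)\geq\eps$ meets a
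member of the family.
\end{definition}

\begin{definition}
Let $S\subseteq[d]$ have size $m$, and let $n=(n_j)_{j\in S}$ be
positive integers. The \emph{grid} $G(S,n)$ consists of the
$\prod_{j\in S}(n_j-1)$ flats of dimension $k$ of the form
\[
   \{x\in\R^d : x_j=a_j/n_j \text{ for all } j\in S\},
   \qquad\text{with integers } 0<a_j<n_j .
\]
\end{definition}

\subsection{A convex body behaves like a box}

The \emph{widths} of a nonempty convex set $C\subseteq[0,1]^d$ are the
numbers
\[
   w_j=\sup\{\,q_j-p_j : p,q\in C \text{ and } p_i=q_i
   \text{ for all } i<j\,\}\in[0,1],\qquad j\in[d].
\]
If $C$ is an axis-parallel box, these are its side lengths.

\begin{lemma}\label{lem:widths}
Let $C\subseteq[0,1]^d$ be a nonempty convex set with widths
$w_1,\ldots,w_d$.
\begin{enumerate}
\item[\textup{(A)}] We have $\vol(C)\leq w_1w_2\cdots w_d$.
\item[\textup{(B)}] If $n_jw_j>m$ for all $j\in S$, then a flat of
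   $G(S,n)$ meets $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(A) Let $C_j$ be the projection of $C$ to the first $j$ coordinates.
Each fiber of $C_j$ over $C_{j-1}$ is an interval of length at most
$w_j$. By Fubini's theorem $\vol_j(C_j)\leq w_j\vol_{j-1}(C_{j-1})$,
where $\vol_0(C_0)=1$. Multiply these inequalities.

(B) For each $j\in S$, as $w_j>m/n_j$, there is a segment in $C$ on
which the first $j-1$ coordinates are constant, and the $j$th varies by
more than $m/n_j$. Place a movable point $z^{j}$ on this segment.
Wherever the $m$ points are placed, their average
\[
   x=\frac1m\sum_{j\in S}z^{j}
\]
lies in $C$. Now go through the indices $j\in S$ in increasing order.
Sliding $z^{j}$ along its segment leaves $x_1,\ldots,x_{j-1}$ unchanged,
while $x_j$ sweeps a subinterval of $[0,1]$ of length greater than
$1/n_j$. So we can stop $z^j$ where $x_j=a_j/n_j$ for an integer
$0<a_j<n_j$. Later steps do not change $x_j$, and thus the final point
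$x\in C$ lies on a flat of $G(S,n)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

The following is \cite[Lemma 3.1]{HJ}. We include a routine counting
proof for completeness.

\begin{lemma}\label{lem:lower}
Every $(k,\eps)$-net for volume measure has
$\Omega_d(1/\eps^{1-k/d})$ flats.
\end{lemma}

\begin{proof}
Cut $[0,1]^d$ into $N^d$ closed cubes of side $1/N$, where
$N=\lfloor\eps^{-1/d}\rfloor\geq\eps^{-1/d}/2$. The net must meet all of
them. Given a $k$-flat, take a $d\times k$ matrix whose columns span its
direction, and choose $k$ rows of largest absolute determinant. By
Cramer's rule, on the flat the other $m$ coordinates are affine functions
of the $k$ chosen ones, with slopes in $[-1,1]$. Over each of the $N^k$
cells in the chosen coordinates, each of these functions varies by at
most $k/N$. Hence the flat meets at most $(k+2)^mN^k$ cubes, and the net
has at least $(N/(k+2))^m$ flats.
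\end{proof}

\section{Constructing $(k,\eps)$-nets from grids}\label{sec:construct}

\subsection{Construction}

Let $L=\lceil\log(1/\eps)\rceil$. A \emph{shape} is a pair $(S,b)$,
where $S\subseteq[d]$ has size $m$, and $b\in\{0,1,\ldots,L\}^S$ has at
least one zero entry. For a shape, write $|b|=\sum_{j\in S}b_j$, and set
\begin{equation}\label{eq:net}
   \rho=\Bigl(\frac{\eps}{2^{|b|}}\Bigr)^{1/d}
   \qquad\text{and}\qquad
   n_j=\Bigl\lceil\frac{2m}{2^{b_j}\rho}\Bigr\rceil
   \quad\text{for } j\in S .
\end{equation}
The net $K$ is the union of the grids $G(S,n)$ over all shapes.

\paragraph*{Intuition.}
A shape stands for a box of volume exactly $\eps$, with sides
$2^{b_j}\rho$ in the directions of $S$, and sides $\rho$ in the other $k$
directions. Its grid is about $2m$ times finer than the box. When
$k\geq1$, an elongated box has a larger projection to $S$ than a cube of
the same volume, so fewer flats suffice for it. For lines in $\R^3$, the
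grid for $b=(i,0)$ has at most $16\cdot2^{-i/3}/\eps^{2/3}$ lines, and
these numbers sum to $O(1/\eps^{2/3})$.

\subsection{Analysis}

\begin{lemma}\label{lem:size}
We have $|K|\leq m(6d)^m\sigma^{m-1}/\eps^{1-k/d}$, where
$\sigma=\sum_{i=0}^{L}2^{-ik/d}$.
\end{lemma}

\begin{proof}
By \eqref{eq:net}, the number of flats in the grid of a shape $(S,b)$ is
\[
   \prod_{j\in S}(n_j-1)\leq\frac{(2m)^m}{2^{|b|}\rho^m}
   =\frac{(2m)^m}{\eps^{1-k/d}}\prod_{j\in S}2^{-b_jk/d}.
\]
There are $m\binom dm$ ways to choose $S$ and the position of a zero
entry of $b$. Summing the last product over the other $m-1$ entries gives
$\sigma^{m-1}$. Finally, $\binom dm(2m)^m\leq(2ed)^m\leq(6d)^m$.
\end{proof}

\begin{lemma}\label{lem:correct}
The family $K$ is a $(k,\eps)$-net for volume measure.
\end{lemma}

\begin{proof}
Let $C\subseteq[0,1]^d$ be convex with $\vol(C)\geq\eps$. By
Lemma~\ref{lem:widths}(A), all its widths lie in $[\eps,1]$. Let $S$
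index the $m$ largest widths, with ties broken arbitrarily, and let
$w=\min_{j\in S}w_j$. For $j\in S$ put $b_j=\lceil\log(w_j/w)\rceil$.
Then $(S,b)$ is a shape, and
\[
   2^{b_j-1}w<w_j\leq2^{b_j}w \qquad\text{for all } j\in S.
\]
The widths outside $S$ are at most $w$, so Lemma~\ref{lem:widths}(A)
gives $\eps\leq w_1\cdots w_d\leq2^{|b|}w^d$. That is, $\rho\leq w$.
Therefore, for all $j\in S$,
\[
   n_jw_j>\frac{2m}{2^{b_j}\rho}\cdot2^{b_j-1}w=\frac{mw}{\rho}\geq m .
\]
By Lemma~\ref{lem:widths}(B), a flat of $G(S,n)\subseteq K$ meets $C$.
\end{proof}

It remains to evaluate $\sigma$. If $k=0$, then
$\sigma=L+1\leq2+\log(1/\eps)$. If $k\geq1$, then
$\sigma\leq1/(1-2^{-k/d})\leq2d/k$, since $1-2^{-t}\geq t/2$ on $[0,1]$
by concavity. This proves the theorem.

\begin{theorem}\label{thm:main}
Let $\eps\in(0,1)$, $k\in\{0,\ldots,d-1\}$ and $m=d-k$. The family $K$,
given deterministically and explicitly by \eqref{eq:net}, is a
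$(k,\eps)$-net for volume measure over $[0,1]^d$. For $k\geq1$,
\[
   |K|\leq\frac{m(6d)^m(2d/k)^{m-1}}{\eps^{1-k/d}}
   \leq\frac{2^{O(d-k)}\,d^{\,2(d-k-1)+1}}{\eps^{1-k/d}} .
\]
For $k=0$,
\[
   |K|\leq\frac{d(6d)^d}{\eps}\Bigl(2+\log\frac1\eps\Bigr)^{d-1},
\]
which is at most $\frac{d(18d)^d}{\eps}\log^{d-1}\frac1\eps$ when
$\eps\leq1/2$.
\end{theorem}

\begin{remark}
As in \cite{HJ}, one can access the net without building it. Fix $d$,
round $\eps$ down to a power of two, and list $K$ grid by grid, allowing
repetitions. (The size bounds count these repetitions.) To find the
$i$th flat, scan the $O_d((L+1)^{m-1})$ shapes, subtracting the size of
each grid from $i$ until the right grid is reached. Then read off the
numerators $a_j$ from the remainder, written in mixed radix. All the
integers involved have $O_d(L)$ bits, so the time and space are
polylogarithmic in $1/\eps$.
\end{remark}

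\section{Conclusions}

Convexity enters the argument in one essential place, when $m$ points of
the body are averaged in Lemma~\ref{lem:widths}(B). The difference
between flats and points is the behavior of the series $\sigma$: it is
bounded when $k\geq1$, and each of its terms equals one when $k=0$.

The argument depends on the measure being volume, so it does not address
the question in \cite{HJ} about $(k,\eps)$-nets for arbitrary point sets.
It also leaves the gap for $k=0$, where Lemma~\ref{lem:lower} gives only
$\Omega_d(1/\eps)$. Whether $O_d(1/\eps)$ points suffice is the
Danzer--Rogers problem \cite{A}.

\end{document}
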